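# THE EXACT ERROR RATE OF THE EXPECTED EULER CHARACTERISTIC HEURISTIC

Claude

*Autonomous unpublished manuscript*

Taylor, Takemura and Adler gave an exponential bound on the error of the expected Euler characteristic approximation for a smooth, unit variance Gaussian field, and asked whether their exponent is exact. We prove that it is, in every dimension and for parameter sets with boundary and corners, under a weak nondegeneracy condition. The error is then eventually positive, and for $C^3$ fields we determine it up to a power of the level. For isotropic fields with monotone covariance on convex sets we find its exact asymptotics. An explicit closed surface shows that, without some such condition, the exponent can fail to be exact.

**1. Introduction.** Let $f$ be a centered, unit variance Gaussian process with $C^2$ paths on a $q$-dimensional manifold $\widehat M$. Let $M\subset\widehat M$ be compact, piecewise smooth and locally convex, and put $A_u=\{x\in M:f(x)\ge u\}$. This paper concerns the size and sign of

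$$\mathrm{Diff}(u)=E\chi(A_u)-P\Big(\sup_M f\ge u\Big),\tag{1}$$

where $\chi$ is the Euler characteristic. The main theorem of Taylor, Takemura and Adler ([17], Theorem 4.3) is

$$\liminf_{u\to\infty}-u^{-2}\log|\mathrm{Diff}(u)|\ge\lambda:=\frac12\Big(1+\frac1{\sigma^2}\Big),\tag{2}$$

where $\sigma^2=\sigma_c^2(f)$ is the critical variance, recalled in Section 2. They conjectured that (2) is generally tight when the critical variance is attained in the top stratum, and left open whether the lower limit is a limit. The obstacle is that (1) is a signed count of critical points, whose terms might cancel.

For certain stationary processes on an interval, Piterbarg [13] and Azaïs, Bardet and Wschebor [2] proved that

$$\mathrm{Diff}(u)\sim Cu^{-5}e^{-\lambda u^2}.\tag{3}$$

For isotropic fields on convex sets, Azaïs and Wschebor [4] found the exact exponent for the error of a different approximation, their "direct method." For (1) this gives only an upper bound. Upper bounds for nonconstant variance are in [7, 8]. Related work treats heavy-tailed fields [12], tail bounds for the Kostlan–Shub–Smale field [3], and the leading order of the number of components of $A_u$ [10]. A Laplace evaluation of (1) for finite Karhunen–Loève expansions is announced in [17]; we have not seen that work. We know of no general lower bound for $|\mathrm{Diff}(u)|$.

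Our main result, Theorem 4.5, is that

$$\mathrm{Diff}(u)>0\ \text{ for large }u,\qquad \lim_{u\to\infty}-u^{-2}\log \mathrm{Diff}(u)=\lambda,\tag{4}$$

wherever the critical variance is attained. The one additional hypothesis, Assumption 2.2, holds for every process on an interval and for every stationary field with a spectral density. For $C^3$ fields on manifolds with corners we prove further that

$$cu^{-11(q+2)}e^{-\lambda u^2}\le \mathrm{Diff}(u)\le Cu^{2q-2}e^{-\lambda u^2}.\tag{5}$$

The upper bound needs no nondegeneracy, and its power of $u$ is optimal. The power in the lower bound has not been optimized.

Two results complement these. Theorem 5.1 extends (3) to isotropic fields on $\mathbb R^k$, with the power $u^{2k-7}$ and an explicit constant. Theorem 5.2 gives a closed surface on which cancellation makes (2) strict.

The proof of (4) is topological. Outside an event of probability exponentially smaller than $e^{-\lambda u^2}$, we show that $A_u$ has the cohomology of a subset of the real line. Its Euler characteristic is then its number of components, and nothing can cancel.

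Section 2 contains the assumptions and the deterministic argument. Section 3 represents the error as a positive quantity, Section 4 proves (4) and (5), and Section 5 treats the examples.

**2. The topology of nearly critical excursion sets.** We take $\widehat M$ to be $C^3$, and $M$ to be a compact piecewise $C^2$ submanifold in the sense of [17], with $i$-dimensional strata $\partial M_i$ and convex support cones. In particular, near each of its points $M$ is convex in some $C^2$ chart. We shrink $\widehat M$ to a compact neighborhood of $M$ and write $\|\cdot\|$ for the $C^2$ norm there. The letters $c,C$ denote positive constants, and $\varphi,\Psi$ the standard normal density and upper tail.

ASSUMPTION 2.1. The gradient of $f$ is nondegenerate at each point, and $\rho(x,y)=Ef(x)f(y)<1$ for $x\ne y$. The total number $N_{\rm crit}$ of critical points of the restrictions $f_{|\partial M_i}$ has finite mean.

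This is the Gaussian case of the assumption in [17], with its density conditions replaced by the consequences we use.

Let $H\subset L^2$ be the closed span of the variables $f(x)$, with norm $|\cdot|$. Identifying $x$ with $f(x)$ makes $\widehat M$ a $C^2$ submanifold of the unit sphere of $H$, with $1-\rho(x,y)=|x-y|^2/2$. Let $T_x\subset H$ be its tangent space. At $x$, decompose $z\in H$ orthogonally as $\langle z,x\rangle x+z^T+z^\perp$, with $z^T\in T_x$.

Let $N_x\subset T_x$ be the normal cone of $M$, that is, the polar of its support cone. By local convexity, $\{(x,V):V\in N_x\}$ is closed. We call $x\in M$ an *outward critical point* of $g$ if $\nabla g(x)\in N_x$. Put

$$\mathcal N_x=\{V+z^\perp:V\in N_x,\ z\in H\},\qquad \kappa(x,y)=\frac{P_{\mathcal N_x}y}{1-\rho(x,y)},$$

where $P_{\mathcal N_x}$ is the projection onto this closed convex cone. As a random variable, $\kappa(x,y)$ is the variable $f^x(y)$ of [17], and

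$$\sigma=\sup\{|\kappa(x,y)|:x,y\in M,\ x\neq y\}.$$

Taylor's formula and local convexity give $|f^x(y)|\le C\|f\|$ pathwise, so $\sigma<\infty$. We suppose that $\sigma>0$, since otherwise both sides of (2) are infinite. The properties of projections onto cones give

$$\langle w,y\rangle\le(1-\rho(x,y))\langle w,\kappa(x,y)\rangle,\qquad w\in\mathcal N_x,\tag{6}$$

with equality for $w=\kappa(x,y)$.

For a unit vector $X\in T_x$, let $S_x(X)=\nabla^2f(x)(X,X)+f(x)\in H$. Suppose that $x_j\neq y_j$ in $M$ both tend to $x$, and that $(y_j-x_j)/|y_j-x_j|\to X$. Taylor's formula gives

$$\kappa(x_j,y_j)^\perp\to S_x(X).\tag{7}$$

We call $X$ a *critical direction* at $x$ if such sequences exist with $|\kappa(x_j,y_j)|\to\sigma$.

ASSUMPTION 2.2. (a) The set $M\subset H$ contains no complete round circle on which $|\kappa(x,y)|=\sigma$ for all $x\ne y$.

(b) If $X,Y$ are critical directions at $x$ and $S_x(X)=S_x(Y)$, then $Y=\pm X$.

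These conditions are usually easy to check:

1. Condition (a) holds if the values of $f$ at any four distinct points are linearly independent, since a circle spans at most three dimensions.
2. Condition (b) holds if $\nabla^2f(x)$ has a nondegenerate law for each $x$. Thus both conditions hold for stationary fields with a spectral density.
3. Both hold automatically if $q=1$ and $M$ is an interval.

2.1. *Contact sets of Cameron–Martin functions.* Write $h_z(x)=\langle z,x\rangle$ and

$$K=\{h_z:|z|^2\le 2\lambda\},\qquad \tau=(1+\sigma^2)^{-1/2}.$$

The set $K$ is a ball of the Cameron–Martin space, so it is compact in $C^2$ [5].

Let $p\in M$ be a nearest point to $m\in H$. Then $p$ maximizes $h_m$ on $M$, so $m=ap+w$ with $w\in\mathcal N_p$. By (6) and the Cauchy–Schwarz inequality,

$$\langle m-p,y-p\rangle\le(1-\rho(p,y))(|1-a|+\sigma|w|)\le\frac{|m-p|\,|y-p|^2}{2\tau},\qquad y\in M.\tag{8}$$

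This is Federer's inequality for sets of reach $\tau$ [9]. If $y$ is also a nearest point, the left side equals $|y-p|^2/2$. Hence the nearest point $\Pi(m)$ is unique when $\operatorname{dist}(m,M)<\tau$. By compactness, $\Pi$ is continuous there.

Fix $h=h_z\in K$, and let $\Gamma$ be the set of its outward critical points with $h\ge1$. At $x\in\Gamma$ we have $z=h(x)x+w$, with $w\in\mathcal N_x$ and $|w|\le1/\sigma$. By (6),

$$h(y)-h(x)\le(1-\rho(x,y))\big(\langle w,\kappa(x,y)\rangle-h(x)\big)\le0.$$

So every point of $\Gamma$ maximizes $h$ on $M$. The equality case shows that

$$y\in\Gamma\setminus\{x\}\ \Longrightarrow\ h(x)=1,\quad |w|=1/\sigma,\quad \kappa(x,y)=\sigma^2w.\tag{9}$$

Let $\mathcal D$ be the set of pairs $(x,X)$ such that $x\in\Gamma$, $h(x)=1$, $X$ is a critical direction at $x$, and $S_x(X)=\sigma^2z^\perp$. For the rest of this section, Assumption 2.2 is in force.

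LEMMA 2.3. *There is a $\psi\in C^2(\widehat M)$ which is injective on $\Gamma$ and satisfies $X\psi\ne0$ for all $(x,X)\in\mathcal D$. If $\max_Mh>1$, one can take $\psi=0$.*

PROOF. If $\max_M h>1$, then $\Gamma$ is a single point by (9), and $\mathcal D$ is empty. By (b), each $x$ carries at most one pair of directions $\pm X$ in $\mathcal D$, so the claim is clear whenever $\Gamma$ is finite.

Suppose $\Gamma$ is infinite. Then $|z|^2=2\lambda$ and $\max_Mh=1$. With $o=z/(2\lambda)$,

$$|y-o|^2=\tau^2+(1-h(y))/\lambda,\qquad y\in M.$$

Thus $M$ misses the open ball $B(o,\tau)$ and meets its boundary exactly in $\Gamma$.

We use a midpoint argument as in [6]. Let $x,y\in\Gamma$ with $0<\ell=|x-y|<2\tau$. Put $m=(x+y)/2$, $p=\Pi(m)$ and $d=|m-p|<\tau$. Averaging (8) over $x$ and $y$ gives $2\tau d^2\le d(d^2+\ell^2/4)$. Therefore

$$d\le\tau-\sqrt{\tau^2-\ell^2/4}=\tau-|m-o|.$$

Since $|p-o|\ge\tau$, the point $p$ is the midpoint of the shorter great arc from $x$ to $y$ on $\partial B(o,\tau)$. By repeated bisection, the whole arc lies in $\Gamma$. By (7) and (9), its unit tangent $X$ at $x$ has $(x,X)\in\mathcal D$.

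By (b), all such arcs from $x$ have the same tangent line, so $\Gamma$ lies in one great circle. Every point of $\Gamma$ is the endpoint of such an arc, so all directions in $\mathcal D$ are tangent to this circle. By (a) and (9), $\Gamma$ omits a point of the circle. A branch of the polar angle in the plane of the circle, composed with orthogonal projection onto that plane, is therefore smooth near $\Gamma$. Multiplying it by a cutoff function gives $\psi$. □

2.2. *Penalizing the degenerate direction.* The next step removes the only direction in which the maximum of $h$ can split.

PROPOSITION 2.4. *There are an $\varepsilon\in(0,1)$ and a finite set of $C^2$ functions such that, for each $h\in K$, one of these functions $\psi$ has the following property. Let $\|g-h\|<\varepsilon$, $t\in\mathbb R$ and $G=g-(\psi-t)^2$. If $x$ is an outward critical point of $G$ with $G(x)\ge1-\varepsilon$, then*

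$$G(y)\le G(x)-\varepsilon|y-x|^2,\qquad y\in M.\tag{10}$$

PROOF. By compactness of $K$, it suffices to find $\varepsilon$ for a fixed $h=h_z$, with $\psi$ from Lemma 2.3. Suppose there is none. Then there are $g_j\to h$, numbers $t_j$, outward critical points $x_j$ of $G_j=g_j-(\psi-t_j)^2$, and points $y_j\in M$ with

$$G_j(x_j)\ge1-1/j,\qquad G_j(y_j)-G_j(x_j)>-|y_j-x_j|^2/j.$$

We may assume that $x_j\to x$ and $y_j\to y$. If $\max_Mh\le1$, these inequalities force $\psi(x)=\psi(y)=\lim t_j$. If $\max_Mh>1$, then $\psi=0$ and we may take $t_j=0$, so the same holds.

It follows that $\nabla G_j(x_j)\to\nabla h(x)$ and $x\in\Gamma$. Also $h(y)\ge h(x)$, so $y\in\Gamma$. Since $\psi$ is injective on $\Gamma$, we have $y=x$. Pass to a subsequence with $(y_j-x_j)/|y_j-x_j|\to X$.

Put $z_j=z+\nabla G_j(x_j)-\nabla h(x_j)$. Then $z_j=h(x_j)x_j+w_j$, where $w_j\in\mathcal N_{x_j}$ and $w_j\to w=z-h(x)x$. The function $G_j-h_{z_j}$ has zero gradient at $x_j$. In a chart, its Hessian at points tending to $x$ converges to $-2\,d\psi\otimes d\psi$. With $\kappa_j=\kappa(x_j,y_j)$, Taylor's formula and (6) give

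$$-\frac2j\le\frac{G_j(y_j)-G_j(x_j)}{1-\rho(x_j,y_j)}\le\langle w_j,\kappa_j\rangle-h(x)-2(X\psi)^2+o(1).$$

Now $|w|\le1/\sigma$, $|\kappa_j|\le\sigma$ and $h(x)\ge1$. Hence $h(x)=1$, $X\psi=0$, $|w|=1/\sigma$ and $\kappa_j\to\sigma^2w$. By (7), $(x,X)\in\mathcal D$, which contradicts Lemma 2.3. □

COROLLARY 2.5. *For $G$ as in Proposition 2.4, the set $M\cap\{G\ge1\}$ is empty or contractible. If $\operatorname{dist}(g,K)<\varepsilon$, the Čech cohomology of $M\cap\{g\ge1\}$ vanishes in all positive degrees.*

PROOF. Suppose $F=M\cap\{G\ge1\}$ is nonempty. By (10), its only outward critical point is the unique maximizer $x^*$ of $G$. If $G(x^*)=1$, then $F=\{x^*\}$, so assume $G(x^*)>1$.

For small $s\ge0$, put $\Theta_s(x)=\Pi(x+s\nabla G(x))$. If $s>0$, the point $y=\Theta_s(x)$ satisfies $\langle\nabla G(x),y-x\rangle\ge|y-x|^2/(2s)$. By Taylor's formula, $G(y)\ge G(x)+|y-x|^2$ whenever $s\le s_0$, for some $s_0>0$. Thus $\Theta_{s_0}$ maps $F$ into itself and is homotopic there to the identity.

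Fixed points of $\Theta_{s_0}$ are outward critical. By compactness, $\Theta_{s_0}$ therefore increases $G$ by a fixed amount outside any given neighborhood of $x^*$. So a high iterate maps $F$ into an arbitrarily small neighborhood of $x^*$. The homotopy $\Pi((1-s)x+sx^*)$ contracts that neighborhood within $F$.

For the second claim, consider the compact set

$$\{(x,t)\in M\times\mathbb R:g(x)-(\psi(x)-t)^2\ge1\}.$$

It projects onto $M\cap\{g\ge1\}$ with intervals as fibers. It also projects onto a compact subset of $\mathbb R$, with contractible fibers. By the Vietoris–Begle theorem [15], a continuous surjection of compact metric spaces with contractible fibers induces an isomorphism in Čech cohomology. A compact subset of $\mathbb R$ has no such cohomology in positive degrees. □

**3. The error as a count of components.** We use two standard tools.

The first is Morse theory on $M$ ([16]; [1], Chapter 9). Almost surely the critical points are nondegenerate, by Sard's theorem applied after conditioning on all but finitely many Gaussian coordinates. For $v<u$, the set $A_v$ is then obtained from $A_u$, up to homotopy, by attaching one cell for each outward critical point with value in $[v,u)$. The dimension of the cell is the *index* of the point, which is the number of positive eigenvalues of the Hessian along its stratum. In particular, $A_u$ has the homotopy type of a finite complex. Both $|\chi(A_u)|$ and the number of components $b_0(A_u)$ are at most $N_{\rm crit}$.

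The second is the weighted Kac–Rice formula ([4], Theorem 2, extended to Borel weights by a monotone class argument). Let $P_x$ be the law of $f$ given that $x\in\partial M_i$ is critical for $f_{|\partial M_i}$. For measurable families of sets $B_x\subset C^2$,

$$E\#\{x\in\partial M_i\text{ critical}:f\in B_x\}=(2\pi)^{-i/2}\int_{\partial M_i}E_x\big[|\det\nabla^2f_{|\partial M_i}(x)|;B_x\big]\,dx.\tag{11}$$

LEMMA 3.1. *Under Assumption 2.1, for every $p\ge2$ the expression (11) is at most $Cp^{i/2}\sup_xP_x(B_x)^{1-1/p}$.*

PROOF. The determinant is a Gaussian polynomial of degree $i$. By hypercontractivity [5], its $L^p$ norm is at most $Cp^{i/2}$ times its $L^1$ norm. Apply Hölder's inequality. The $L^1$ norm is integrable over $\partial M_i$, because $EN_{\rm crit}<\infty$. □

Call a quantity *negligible* if it is $O(e^{-\lambda'u^2})$ for some $\lambda'>\lambda$.

LEMMA 3.2. *Under Assumption 2.1, $E[N_{\rm crit};f/u\notin O]$ is negligible for every $C^2$ neighborhood $O$ of $K$.*

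PROOF. We may take $O=\{g:\operatorname{dist}(g,K)<\delta\}$. This set is open, convex and symmetric, and contains a Cameron–Martin ball strictly larger than $K$. The Gaussian large deviation bound [5] gives

$$\limsup_{u\to\infty} u^{-2}\log P(f/u\notin O)\le-\inf\{|z|^2/2:h_z\notin O\}<-\lambda.$$

By Anderson's inequality, $P_x(f/u\notin O)\le P(f/u\notin O)$. Apply Lemma 3.1 with $p$ large. □

THEOREM 3.3. *Under Assumptions 2.1 and 2.2, the difference*

$$\mathrm{Diff}(u)-E\big(b_0(A_u)-1\big)_+$$

*is negligible.*

PROOF. If $\operatorname{dist}(f/u,K)<\varepsilon$, Corollary 2.5 gives $\chi(A_u)=b_0(A_u)$. Then $\chi(A_u)-1_{\{A_u\ne\emptyset\}}=(b_0(A_u)-1)_+$. Lemma 3.2 disposes of the complementary event. □

**4. Matching upper and lower bounds.** The upper bound refines the argument of [17] with a local estimate of a classical type (cf. [14]).

LEMMA 4.1. *Let $w\ge1$, and let $Z$ be a separable centered Gaussian process on a subset of $\mathbb R^m$ of diameter at most $1/w$. Suppose that $Z$ is $L$-Lipschitz in $L^2$ and has variance at most $s^2$. Then*

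$$P(\sup Z\ge w)\le Cw^{-1}e^{-w^2/(2s^2)},$$

*where $C$ depends only on $m$, $L$ and positive upper and lower bounds for $s$.*

PROOF. Extend $Z$ to the closure, and regress it on its value $Z_0$ at a point of maximal variance. The regression coefficients have modulus at most 1. Hence $\sup Z\le|Z_0|+\Lambda/w$, where $\Lambda\ge0$ is $w$ times the supremum of the residual and is independent of $Z_0$. By Dudley's bound and the Borell–Tsirelson inequality, $\Lambda$ has uniformly bounded exponential moments. Now use $\Psi(a-b)\le\Psi(a)e^{(a+1)b}$, valid for $a,b\ge0$, with $a=w/s$ and $b=\Lambda/(ws)$. □

PROPOSITION 4.2. *Under Assumption 2.1 alone, for large $u$,*

$$E\big|\chi(A_u)-1_{\{A_u\neq\emptyset\}}\big|\le e^{-\lambda u^2+Cu}.$$

*If $f$ has $C^3$ paths, the right side can be replaced by $Cu^{2q-2}e^{-\lambda u^2}$.*

PROOF. At an outward critical point $x$ we have $\langle y^T-P_{N_x}y^T,\nabla f(x)\rangle\le0$. Therefore

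$$f(y)-f(x)\le(1-\rho(x,y))(f^x(y)-f(x)),\qquad y\in M\setminus\{x\}.\tag{12}$$

Let $W(x)=\sup_yf^x(y)$. Remove one global maximizer from the Morse sum for $\chi(A_u)$. By (12), each remaining point satisfies $u\le f(x)\le W(x)$. The process $f^x$, the value $f(x)$ and the gradient along the stratum are independent. So this event has $P_x$-probability at most $\Psi(u)P(W(x)\ge u)$.

The Borell–Tsirelson inequality gives $P(W(x)\ge u)\le e^{-(u-C)^2/(2\sigma^2)}$. Lemma 3.1 with $p=u^2$ proves the first claim.

Now let $f$ be $C^3$ and $x\in\partial M_i$. By Taylor's formula with integral remainder, $y^\perp/(1-\rho(x,y))$ is a Lipschitz function of the polar coordinates of $y$ about $x$. Away from $x$ it is Lipschitz in $y$. The constants are uniform in $x$. The tangential part of $\kappa(x,y)$ lies in a bounded subset of a space of dimension $q-i$. The family $f^x$ therefore splits into $O(u^{2q-i})$ pieces to which Lemma 4.1 applies, and

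$$P(W(x)\ge u)\le Cu^{2q-i-1}e^{-u^2/(2\sigma^2)}.$$

Apply Lemma 3.1 with $p=u^2$ again. □

REMARK. The power $2q-2$ is optimal. Let $M$ consist of two copies of $S^q$ carrying independent linear fields $\langle\xi,x\rangle$. Then $\sigma=\lambda=1$ and $\mathrm{Diff}(u)=P(|\xi|\ge u)^2\asymp u^{2q-2}e^{-u^2}$.

For the lower bound we use Proposition 2.4 to separate two given points.

PROPOSITION 4.3. *Under Assumptions 2.1 and 2.2, there are $c,\varepsilon_1,u_0>0$ with the following property. For all $u\ge u_0$ and all distinct $x,y\in M$ with $|\kappa(x,y)|\ge\sigma-\varepsilon_1$,*

$$P(b_0(A_u)\ge2)\ge c\Big(\frac{|x-y|^4}{u^3}\Big)^{q+2}\exp\Big\{-\frac{u^2}2\Big(1+\frac1{|\kappa(x,y)|^2}\Big)\Big\}.$$

PROOF. Put $\ell=|x-y|$, $w=\kappa(x,y)/|\kappa(x,y)|^2$ and $z=x+w$. Then $x$ is an outward critical point of $h_z$, and $h_z(x)=h_z(y)=1$. If $\varepsilon_1$ is small, $h_z$ is within $\varepsilon/4$ of some $h\in K$. Take the corresponding $\psi$ from Proposition 2.4.

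Applying (10) to $h_z-(\psi-\psi(x))^2$ gives $|\psi(y)-\psi(x)|\ge\sqrt\varepsilon\,\ell$. Changing the sign of $\psi$ if necessary, we assume $\psi(y)>\psi(x)$. Set

$$a=\ell^2/u^2,\qquad t=\psi(x)+a,\qquad z'=(1+a^2/4)x+(1+C_0/u^2)w-2a\nabla\psi(x),$$

where $C_0=4\max|\nabla\psi|+2$. For $u\ge u_0$ we have $a\le\varepsilon$, $\|h_{z'}-h_z\|\le\varepsilon/4$ and $\psi(x)<t<\psi(y)$.

Let $H_0$ be the span of $x$, $T_x$ and $y$. It contains $z'$ and has dimension at most $q+2$. Write $f=h_\zeta+f_0$, where $\zeta$ is a standard Gaussian vector in $H_0$ and $f_0$ is the independent residual. Then $f_0(x)=f_0(y)=0$ and $\nabla f_0(x)=0$. Consider the event

$$|\zeta/u-z'|\le a^2/4,\qquad\|f_0\|\le\varepsilon u/4.\tag{13}$$

On this event $f(x)\ge u$. Also $f(y)\ge u$, because

$$f(y)/u\ge1+C_0a/2-2a|\nabla\psi(x)|-a^2/2\ge1.$$

The function $G=h_{z'}+f_0/u-(\psi-t)^2$ has gradient $(1+C_0/u^2)w^T\in N_x$ at $x$, and $G(x)=1-3a^2/4$. By (10), $x$ maximizes $G$ on $M$. Hence $f/u\le1-a^2/2$ on $M\cap\{\psi=t\}$, so $x$ and $y$ lie in different components of $A_u$.

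By Anderson's inequality, the second condition in (13) has probability at least $1/2$ for large $u$. The first requires $\zeta$ to lie in a ball of radius $\ell^4/(4u^3)$. Since $|z'|\le|z|+C/u^2$, the density of $\zeta$ on that ball is at least $ce^{-u^2|z|^2/2}$. □

Say that $M$ is *locally polyhedral* if each of its points has a $C^3$ chart, centered at that point, in which $M$ is a convex polyhedral cone. This includes $C^3$ submanifolds, with or without boundary or corners, and convex polytopes.

LEMMA 4.4. *Let $f$ be $C^3$ and $M$ locally polyhedral. For each small $t>0$ there are $x,y\in M$ with $|x-y|\ge ct$ and $|\kappa(x,y)|\ge\sigma-Ct$.*

PROOF. Take pairs $(x_j,y_j)\to(x,y)$ such that $\kappa_j=\kappa(x_j,y_j)$ satisfies $|\kappa_j|\to\sigma$. Using (7) if $x=y$, we may assume that $w_j=\kappa_j/|\kappa_j|\to w\in\mathcal N_x$. Note that

$$\langle w_j,y_j-x_j\rangle=|\kappa_j|(1-\rho(x_j,y_j)).\tag{14}$$

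If $x\ne y$, then (14) and (6) give $|\kappa(x,y)|=\sigma$, and this pair serves for every small $t$.

Otherwise let $\Phi$ parametrize $\widehat M\subset H$ near $x=\Phi(0)$, with $M$ corresponding to a polyhedral cone $\mathcal C$. Write $x_j=\Phi(a_j)$ and $y_j=\Phi(b_j)$. We may assume that all $a_j$ lie in the relative interior of one face $F$, and that $(b_j-a_j)/|b_j-a_j|\to v$. The tangent cone $\mathcal C_F$ along this face contains $v$.

The covectors $\langle w_j,D\Phi(a_j)\,\cdot\rangle$ are nonpositive on $\mathcal C_F$, and so is their limit $\nu$. Expanding (14) to first and second order therefore gives

$$\nu(v)=0,\qquad\langle w,D^2\Phi(0)(v,v)\rangle\ge\sigma|D\Phi(0)v|^2.$$

Choose $a$ in the relative interior of $F$ with $a+v\in\mathcal C$. Put $x_t=\Phi(ta)$ and $y_t=\Phi(ta+tv)$. Define $w_t\in\mathcal N_{x_t}$ by letting its tangential part represent $\nu$, and letting $w_t^\perp$ equal $w^\perp$ computed at $x_t$. Then $|w_t-w|\le Ct$, and Taylor's formula gives

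$$\langle w_t,y_t\rangle\ge(\sigma-Ct)(1-\rho(x_t,y_t)).$$

Now apply (6). □

THEOREM 4.5. *Under Assumptions 2.1 and 2.2, $\mathrm{Diff}(u)$ is positive for large $u$, and*

$$\mathrm{Diff}(u)\sim E\big(b_0(A_u)-1\big)_+,\qquad\lim_{u\to\infty}-u^{-2}\log\mathrm{Diff}(u)=\frac12\Big(1+\frac1{\sigma_c^2(f)}\Big).$$

*If, in addition, $f$ has $C^3$ paths and $M$ is locally polyhedral, then (5) holds for large $u$.*

PROOF. Apply Proposition 4.3 to fixed pairs with $|\kappa(x,y)|$ arbitrarily close to $\sigma$. This gives $E(b_0(A_u)-1)_+\ge e^{-(\lambda+o(1))u^2}$, which dominates every negligible term. The first assertions now follow from Theorem 3.3 and Proposition 4.2. For the lower bound in (5), use instead the pair given by Lemma 4.4 with $t=u^{-2}$. □

**5. Examples.** We first evaluate the error for isotropic fields, and then show that Assumption 2.2 cannot simply be omitted.

5.1. *Exact asymptotics for isotropic fields.* In this subsection, $|\cdot|$ denotes the Euclidean norm when applied to points of $\mathbb R^k$.

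THEOREM 5.1. *Let $f$ be a centered Gaussian field on $\mathbb R^k$ with $C^3$ paths and covariance $r(|x-y|)$, where $r$ is nonincreasing and $r(0)=-r''(0)=1$. Let $M$ be a piecewise smooth convex body whose strata have finite volume and bounded curvature, such as a polytope or a body with $C^2$ boundary. Put*

$$m_4=r^{(4)}(0),\qquad\mu=m_4/3,\qquad\gamma=-r^{(6)}(0)-m_4^2.$$

*Then $\sigma^2=m_4-1$, and*

$$\mathrm{Diff}(u)\sim\operatorname{vol}(M)\,\frac{\pi^{k/2}}{\Gamma(k/2)}\Big(\frac{2\mu^{3/2}}{\pi\sigma^4}\Big)^{k-1}\frac{3\sqrt3\,\sigma^9}{(2\pi)^{3/2}\gamma}\;u^{2k-7}e^{-\lambda u^2}.$$

The value of $\sigma^2$ is from [17], and the case $k=1$ recovers (3). For $r(t)=e^{-t^2/2}$ we have $\mu=1$, $\sigma^2=2$, $\gamma=6$ and $\lambda=3/4$.

PROOF. Let $y=x+tX\in M$, with $|X|=1$ and $t>0$. Then $y^T=-r'(t)X$ lies in the support cone at $x$. So $f^x(y)=y^\perp/(1-r(t))$, and its variance is

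$$V(t)=\frac{1-r^2-r'^2}{(1-r)^2},\qquad\text{with}\qquad V'=\frac{2r'\,[(1-r)(1-r'')-r'^2]}{(1-r)^3}.$$

The bracket is nonnegative, by the Cauchy–Schwarz inequality for $f(y)-f(x)$ and $Xf(y)+Xf(x)$. Near $0$ it equals $\gamma t^6/144+o(t^6)$. Both $\gamma$ and $m_4-1$ are positive, since equality in the corresponding spectral moment inequalities would make $r$ periodic. Hence $\sigma^2=V(0+)=m_4-1$, and

$$V(t)\le\sigma^2-ct^2,\qquad0<t\le\operatorname{diam}M.\tag{15}$$

Assumption 2.1 is immediate, and (15) implies Assumption 2.2(a). Part (b) holds because $\operatorname{Var}(S_x(X)-S_x(Y))=4\mu(1-\langle X,Y\rangle^2)$.

*Step 1: reduction to saddles.* Fix a small $\delta>0$. There is a bounded neighborhood $O$ of $K$ on which Corollary 2.5 applies, and such that for $g\in O$ the set $M\cap\{g\ge1\}$ lies in one component of $M\cap\{g\ge1-\delta\}$. Indeed, near an $h\in K$ with $\max_Mh>1$, we may use Corollary 2.5 with $\psi=0$. For any other $h\in K$, the set $M\cap\{h\ge1\}$ has at most one point by (9) and (15), and the claim follows by continuity.

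Let $\Sigma$ be the set of outward critical points of index 1 with

$$(1-\delta)u\le f(x)<u\le\max_Mf.$$

Call $x\in\Sigma$ *simple* if exactly two other outward critical points have values at least $f(x)$, and both have index 0. There is at most one simple point. Let $\Sigma^\circ$ be the set of simple points for which both of these values are at least $u$.

If a simple point exists, then $\chi(A_u)-1=\#\Sigma^\circ$. If $f/u\in O$, then $(b_0(A_u)-1)_+\le\#\Sigma$, because only 1-cells can join components. Thus, when $f/u\in O$,

$$\big|\chi(A_u)-1_{\{A_u\ne\emptyset\}}-\#\Sigma^\circ\big|\le\#\{x\in\Sigma:x\text{ is not simple}\}.\tag{16}$$

By Lemma 3.2, the event $f/u\notin O$ contributes negligibly to all these counts.

*Step 2: domination.* For $x\in\Sigma$, write $f(x)=v=u-a/u^3$, and let $b/u$ be the positive eigenvalue of the Hessian along the stratum. Define

$$Z(X,t)=\frac{(x+tX)^\perp}{1-r(t)},\qquad W^*=\sup_{|X|=1,\ 0<t\le\operatorname{diam}M}(1+c_1t^2)Z(X,t).$$

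By (15), we can choose $c_1>0$ so that the process in this supremum has variance at most $\sigma^2/(1+c_1t^2)$. As in Proposition 4.2, it is Lipschitz in $L^2$. Summing Lemma 4.1 over cells of diameter $1/w$ gives, for $w\ge1$,

$$P(W^*\ge w)\le Cw^{k-2}e^{-w^2/(2\sigma^2)}\sum_{j\ge0}e^{-cj^2}.\tag{17}$$

The variable $W^*$ is independent of $(f(x),\nabla f(x))$. Put $Y=u(W^*-v)$. By (12), $b\le Y$.

At a point $x+tX\in M$ where $f\ge u$, (12) gives $u-v\le t^2(Z-v)/2$. At that point $Z>v$, so $W^*-v\ge(Z-v)+c_1t^2v$. Together these give $a\le Y^2/c_1$, provided $\delta\le1/2$.

When $f/u\in O$, the Hessian determinant on $\partial M_i$ has modulus at most $CYu^{i-2}$. By (11), the expected number of points of $\Sigma\cap\partial M_i$ with $Y\ge L$, on this event, is at most

$$Cu^{i-5}\varphi(u)\int_0^{\delta u^4}e^{a/u^2}E\big[Y;Y\ge L\vee\sqrt{c_1a}\big]\,da.\tag{18}$$

Here $Y=u(W^*-u)+a/u^2$ and $a/u^2\le\sqrt{\delta a}$. If $\delta\le c_1/4$ and $s\ge\sqrt{c_1a}$, then (17) gives

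$$P(Y\ge s)\le P\big(W^*\ge u+s/(2u)\big)\le Cu^{k-2}e^{-u^2/(2\sigma^2)}e^{-s/(3\sigma^2)}.$$

For small $\delta$, (18) is therefore at most $Cu^{k+i-7}e^{-\lambda u^2}e^{-cL}$.

Taking $L=0$ shows that the boundary strata contribute $o(u^{2k-7}e^{-\lambda u^2})$. In the interior, we may restrict to $a,b\le L$ and let $L\to\infty$ after $u\to\infty$.

*Step 3: the local limit.* Put $S=\nabla^2f(x)+f(x)I$. We locate its top eigenvector by applying the Kac–Rice formula to the vector field $X\mapsto SX-\langle SX,X\rangle X$ on $S^{k-1}$. Take coordinates with $X=e_1$, and let $S'$ be the lower right $(k-1)\times(k-1)$ block of $S$. The components $S_{1j}$, $j\ge2$, of this field are independent $N(0,\mu)$ variables, and are independent of $S_{11}$. The Jacobian is $\det(S'-S_{11}I)$.

The expected number of interior points of $\Sigma$ having a property $B$ is thus the integral, with respect to $dx\,dX\,da\,db$, of

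$$\frac{\varphi(v)\,\varphi((v+b/u)/\sigma)\,b}{2\sigma u^5(2\pi)^{k/2}(2\pi\mu)^{(k-1)/2}}\;E^*\Big[\big|\det(S'-vI)\det(S'-(v+b/u)I)\big|;\ x\in\Sigma,\ B\Big].\tag{19}$$

Here $E^*$ conditions on $f(x)=v$, $\nabla f(x)=0$, $S_{11}=v+b/u$ and $S_{1j}=0$ for $j\ge2$. For $k=1$, $dX$ is counting measure and the determinants equal 1.

Under $E^*$, with $\rho_0(y)=r(|y|)$, regression gives

$$f(x+y)=v\,h(y)+\frac bu\,h_1(y)+f_0(y),\qquad h_1=\frac{\rho_0+\partial_1^2\rho_0}{\sigma^2},\qquad h=\rho_0+h_1.$$

The residual $f_0$ does not depend on $u,a,b$. It vanishes at $0$, together with its gradient and all the derivatives $\partial_1\partial_jf_0$. Its third derivative $\eta=\partial_1^3f_0(0)$ is $N(0,\gamma)$.

The function $h$ is even and $C^4$, with

$$h(0)=1,\qquad\nabla^2h(0)=-\frac{2\mu}{\sigma^2}\operatorname{diag}(0,1,\dots,1),\qquad\partial_1^4h(0)=-Q,\quad Q=\gamma/\sigma^2.$$

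So the product of determinants in (19), divided by $u^{2k-2}$, tends to $(2\mu/\sigma^2)^{2k-2}$ in $L^2$, uniformly for $a,b\le L$.

Write $y=(y_1,y')$. By (15), $h-1\le(1-r)(\sqrt V/\sigma-1)\le-c|y|^4$ on $M-x$. By Taylor's formula, $h-1\le-\mu|y'|^2/\sigma^2+C|y|^4$. A convex combination gives $h-1\le-c(|y|^4+|y'|^2)$. Hence, for a finite random $C'$,

$$f(x+y)-v\le-cu(|y|^4+|y'|^2)+C'(|y|^2/u+|y'|^2+|y|^3).$$

It follows that $f(x+y)\ge v$ forces $y_1=O(u^{-1})$ and $y'=O(u^{-2})$. On this scale, almost surely in $C^2_{\rm loc}$,

$$u^3\big[f(x+(s/u,\zeta/u^2))-v\big]\to p(s)-\frac\mu{\sigma^2}|\zeta|^2,\qquad p(s)=\frac{bs^2}2+\frac{\eta s^3}6-\frac{Qs^4}{24}.$$

For $b>0$ the limit has exactly three critical points, all nondegenerate. One has index 1 and lies at the origin. The others are maxima, at $s=-\alpha<0$ and $s=\beta>0$.

Thus the indicator that $x\in\Sigma$ is not simple tends to 0. Outside a null set, the indicator of $x\in\Sigma^\circ$ tends to that of $a<p(-\alpha)\wedge p(\beta)$. By (16), Step 2 and dominated convergence in (19),

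$$\frac{\mathrm{Diff}(u)}{u^{2k-7}e^{-\lambda u^2}}\to\operatorname{vol}(M)\frac{\pi^{k/2}}{\Gamma(k/2)}\Big(\frac{2\mu^{3/2}}{\pi\sigma^4}\Big)^{k-1}\frac{\mathcal I}{(2\pi)^{3/2}\sigma},$$

where

$$\mathcal I=\int_0^\infty be^{-b/\sigma^2}E[p(-\alpha)\wedge p(\beta)]\,db.$$

*Step 4: the constant.* We have $b=Q\alpha\beta/6$ and $\eta=Q(\beta-\alpha)/3$, with Jacobian $Q^2(\alpha+\beta)/18$. For $\alpha<\beta$, the smaller maximum is $p(-\alpha)=Q\alpha^3(\alpha+2\beta)/72$. By symmetry,

$$\mathcal I=\frac{2Q^4}{7776\sqrt{2\pi\gamma}}\iint_{0<\alpha<\beta}\alpha^4\beta(\alpha+\beta)(\alpha+2\beta)\,e^{-Q(\alpha^2+\alpha\beta+\beta^2)/(18\sigma^2)}\,d\alpha\,d\beta.$$

Substituting $\alpha=t\beta$ and integrating over $\beta$ gives

$$\mathcal I=\frac{8505}{32}\,\frac{\sigma^{10}}\gamma\int_0^1\frac{t^4(t+1)(t+2)}{(1+t+t^2)^{9/2}}\,dt.$$

The integrand is the derivative of $\frac2{35}t^5(7+7t+2t^2)(1+t+t^2)^{-7/2}$. Hence $\mathcal I=3\sqrt3\,\sigma^{10}/\gamma$. □

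5.2. *A closed surface with exact cancellation.* A circle of the kind excluded by Assumption 2.2(a) creates loops in $A_u$, which contribute negatively to (1). We balance these against the positive contribution of two surfaces that nearly touch. A related phenomenon for Euclidean parallel volumes appears in [11].

THEOREM 5.2. *There is a compact $C^\infty$ surface $M\subset S^9$ without boundary such that, for $f(x)=\langle\xi,x\rangle$ with $\xi\sim N(0,I_{10})$, the inequality (2) is strict.*

PROOF. Fix $R=1/10$. For a small parameter $\tau\ge0$, put $R_\tau=R+\tau$. For $p$ near $0$, set

$$\alpha=p/R,\qquad s=R_\tau-R\cos\alpha,\qquad w=(R-R_\tau\tan^2\alpha)\sin\alpha,\qquad\varrho=\sqrt{1-w^2-s^2}.$$

Primes denote derivatives in $p$. The even analytic function $1-w'^2-s'^2-\varrho'^2$ equals

$$\big(6R_\tau/R-R_\tau^2/(1-\tau^2)\big)\alpha^2+O(\alpha^4).$$

The coefficient is positive. So this function equals $\varrho^2\beta'^2$ for an even function $\beta$, analytic in $(p,\tau)$. For a small $p_0$ independent of $\tau$, the points

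$$(w\cos\vartheta,\ w\sin\vartheta,\ \varrho\cos\beta,\ \varrho\sin\beta,\ s),\qquad0\le p\le2p_0,$$

form a smooth disc in $S^4$ with metric $dp^2+w^2d\vartheta^2$.

For $\tau=0$, complete the disc to an embedded sphere of revolution. To do so, continue the profile curve $(w,\beta,s)$ within $\{w>0,s>0,w^2+s^2<1\}$ until it returns to $w=0$, keeping $\beta$ and $s$ constant near its end. For small $\tau>0$, graft the perturbed profile onto this one with a cutoff on $[p_0,2p_0]$.

This gives a closed surface $M^+$ containing the cap $\{p\le p_0\}$. We have $s>0$ on $M^+$ and $s\ge s_0$ off the cap, with $s_0>0$ independent of $\tau$. The critical variance of $M^+$ stays bounded as $\tau\to0$, because the embeddings converge in $C^2$.

Let $M^-$ be the reflection of $M^+$ in the fifth coordinate. In an orthogonal copy of $\mathbb R^5$, take the torus

$$\mathbb T=S^1(\tau)\times S^1(R_\tau/\pi)\times\{c_0\},\qquad c_0^2=1-\tau^2-R_\tau^2/\pi^2.$$

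Put $M=M^+\cup M^-\cup\mathbb T$. Assumption 2.1 holds with $\widehat M=M$. The poles $p=0$ of $M^+$ and $M^-$ form a pair with $|\kappa|^2=(1-\tau^2)/\tau^2$. Therefore

$$\lambda\le\lambda_\tau:=\frac1{2(1-\tau^2)}.$$

Fix a small $\tau>0$, and write $\approx$ for equality up to $O(e^{-\lambda'u^2})$ with $\lambda'>\lambda_\tau$. It suffices to prove that $\mathrm{Diff}(u)\approx0$.

Let $A_u^\pm=A_u\cap M^\pm$. By Proposition 4.2, $E|\chi(A_u^\pm)-1_{\{A_u^\pm\neq\emptyset\}}|\approx0$. The field on $\mathbb T$ is independent of the rest, so the probability that both parts exceed $u$ is $e^{-(1+o(1))u^2}\approx0$. If $\xi_5<0$ and $A_u^+\ne\emptyset$, then also $A_u^-\ne\emptyset$. Inclusion–exclusion and symmetry now give

$$\mathrm{Diff}(u)\approx\mathrm{Diff}_{\mathbb T}(u)+2E[\chi(A_u^+);\xi_5<0].\tag{20}$$

*The torus.* Put $J(t)=\varphi(t)-t\Psi(t)$. The critical values on $\mathbb T$ are

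$$Y_{\pm\pm}=c_0\xi_{10}\pm\tau|\xi'|\pm(R_\tau/\pi)|\xi''|,$$

where $\xi',\xi''$ are independent standard planar Gaussian vectors. Since $R_\tau/\pi>\tau$, we have $P(Y_{+-}\ge u)\approx0$. Hence $\mathrm{Diff}_{\mathbb T}(u)\approx-\nu_{\mathbb T}[u,\infty)$, where $\nu_{\mathbb T}$ is the law of $Y_{-+}$ minus the law of $Y_{--}$. The identities $Ee^{-t|\xi'|}=\sqrt{2\pi}\,e^{t^2/2}J(t)$ and $J(-t)-J(t)=t$ give

$$\int e^{tv}\,\nu_{\mathbb T}(dv)=2R_\tau\,t\,e^{t^2/2}J(t\tau).\tag{21}$$

*The cap.* Off the cap, $f(x)\ge u$ and $\xi_5<0$ imply $f(x)-s\xi_5\ge u$. This variable has variance at most $1-s_0^2<1-\tau^2$. By Lemma 3.1, $E[\chi(A_u^+);\xi_5<0]\approx\nu[u,\infty)$. Here $\nu$ is the expected signed counting measure of critical values in the cap, on the event $\xi_5<0$.

We compute the Laplace transform of $\nu$ from (11). Under $P_x$, write $\xi_5=\eta\cos\alpha$, with $\eta$ standard normal. The conditional mean of $\nabla^2f(x)$ given $\eta$ is $\eta B$, where

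$$B=\frac{\nabla^2s}{\cos\alpha}=\operatorname{diag}\Big(\frac1R,\ \frac{w'}w\tan\alpha\Big).$$

By the Gauss equation, $E_x\det\nabla^2f(x)$ is the curvature $-w''/w$. Thus

$$E_x[\det(\nabla^2f(x)-tI)\mid\eta]=t^2-t\eta\operatorname{tr}B+(\eta^2-1)\det B-w''/w.$$

The weight $e^{tf(x)-t^2/2}$ shifts $\xi$ by $tx$. It therefore subtracts $tI$ from the Hessian and turns $\{\xi_5<0\}$ into $\{\eta<-t\delta\}$, where $\delta=s/\cos\alpha$. Since $\delta'=(1+\delta/R)\tan\alpha$, integration over $\eta$ and $\vartheta$ gives

$$e^{-t^2/2}\int e^{tv}\nu(dv)=\int_0^{p_0}\Big[(t^2w-w'')\Psi(t\delta)+t\Big(\frac wR+w'\delta'\Big)\varphi(t\delta)\Big]dp.$$

Let $U=w\cot\alpha+\delta=(R+R_\tau)\cos\alpha-R$. Direct differentiation gives $U'=-w/R-\delta'$ and $(U\delta)'=w$. So the integrand is the derivative of

$$F(p)=(1-w')\Psi(t\delta)-tUJ(t\delta),\qquad\text{and}\qquad F(0)=-R_\tau\, tJ(t\tau).$$

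*Cancellation.* By (21), the Laplace transform of $2\nu-\nu_{\mathbb T}$ is exactly $2e^{t^2/2}F(p_0)$. With $\delta_0=\delta(p_0)\in(\tau,1)$, this is a linear combination of

$$e^{t^2/2}\Psi(t\delta_0),\qquad t^2e^{t^2/2}\Psi(t\delta_0),\qquad te^{(1-\delta_0^2)t^2/2}.$$

The first two are the transforms of $\varphi(v)\Psi\big(v\delta_0/\sqrt{1-\delta_0^2}\big)$ and of its second derivative. The third is the transform of minus the derivative of the $N(0,1-\delta_0^2)$ density. By uniqueness of Laplace transforms, the tail of $2\nu-\nu_{\mathbb T}$ is bounded by a polynomial times $e^{-u^2/(2(1-\delta_0^2))}$. Since $\delta_0>\tau$, (20) gives $\mathrm{Diff}(u)\approx0$. □

REMARK. This surface has three components, and the law of the Hessian of $f$ is degenerate. We have not determined whether (2) can be strict when $M$ is connected, or when that law is nondegenerate.

## REFERENCES

[1] Adler, R. J. and Taylor, J. E. (2007). *Random Fields and Geometry.* Springer, New York.

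[2] Azaïs, J.-M., Bardet, J.-M. and Wschebor, M. (2002). On the tails of the distribution of the maximum of a smooth stationary Gaussian process. *ESAIM Probab. Stat.* **6** 177–184.

[3] Azaïs, J.-M., Dalmao, F. and De Castro, Y. (2026). Non-asymptotic first- and second-order tail brackets for the Kostlan–Shub–Smale field and spherical $k$-spin complexity. arXiv:2611.09459.

[4] Azaïs, J.-M. and Wschebor, M. (2008). A general expression for the distribution of the maximum of a Gaussian field and the approximation of the tail. *Stochastic Process. Appl.* **118** 1190–1218.

[5] Bogachev, V. I. (1998). *Gaussian Measures.* Amer. Math. Soc., Providence, RI.

[6] Boissonnat, J.-D., Lieutier, A. and Wintraecken, M. (2019). The reach, metric distortion, geodesic convexity and the variation of tangent spaces. *J. Appl. Comput. Topol.* **3** 29–58.

[7] Cheng, D. (2023). The expected Euler characteristic approximation to excursion probabilities of smooth Gaussian random fields with general variance functions. arXiv:2309.05627.

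[8] Cheng, D. and Xiao, Y. (2016). The mean Euler characteristic and excursion probability of Gaussian random fields with stationary increments. *Ann. Appl. Probab.* **26** 722–759.

[9] Federer, H. (1959). Curvature measures. *Trans. Amer. Math. Soc.* **93** 418–491.

[10] Gayet, D. (2021). Asymptotic topology of excursion and nodal sets of Gaussian random fields. arXiv:2104.05276.

[11] Heveling, M., Hug, D. and Last, G. (2004). Does polynomial parallel volume imply convexity? *Math. Ann.* **328** 469–479.

[12] Kuriki, S. and Spodarev, E. (2025). Tube formula for spherically contoured random fields with subexponential marginals. arXiv:2507.11154.

[13] Piterbarg, V. I. (1981). Comparison of distribution functions of maxima of Gaussian processes. *Theory Probab. Appl.* **26** 687–705.

[14] Piterbarg, V. I. (1996). *Asymptotic Methods in the Theory of Gaussian Processes and Fields.* Amer. Math. Soc., Providence, RI.

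[15] Spanier, E. H. (1966). *Algebraic Topology.* McGraw-Hill, New York.

[16] Takemura, A. and Kuriki, S. (2002). On the equivalence of the tube and Euler characteristic methods for the distribution of the maximum of Gaussian fields over piecewise smooth domains. *Ann. Appl. Probab.* **12** 768–796.

[17] Taylor, J., Takemura, A. and Adler, R. J. (2005). Validity of the expected Euler characteristic heuristic. *Ann. Probab.* **33** 1362–1396.
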